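# A short proof of Minsky's Bounded Geometry Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minsky proved that a Kleinian surface group has bounded geometry if and only if the subsurface projections of its end invariants are bounded. We give an elementary proof of both directions, with uniform constants, allowing punctures and all types of ends. The main step bounds the radius of a Margulis tube directly, by a maximum principle and a winding number.

## 1. Introduction

Let $S$ be an oriented hyperbolic surface of finite type, let $\xi(S)$ be the number of curves in a pants decomposition, and put $\Gamma=\pi_1S$. Let $\rho:\Gamma\to\mathrm{PSL}_2(\mathbb C)$ be discrete and faithful, with exactly the peripheral elements parabolic. Put $N=\mathbb H^3/\rho(\Gamma)$, with end invariants $\nu_\pm$.

Closed geodesics are always primitive. One is *externally short* if $\nu_-$ or $\nu_+$ is a hyperbolic structure in which its length is less than a fixed Margulis constant $\epsilon_0$.

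**Theorem 1.**

(a) *There is $c=c(S)>0$ with the following property. Let $\gamma$ be a closed geodesic of $N$ that is not externally short. If $\gamma$ is not homotopic to a simple curve on $S$, then $\ell_N(\gamma)\ge c$. If it is, and $K\ge1$ bounds $d_Y(\nu_-,\nu_+)$ for every subsurface $Y$ with $\gamma$ in its boundary, including the annulus, then*
$$\ell_N(\gamma)\ge c\,K^{-2^{\xi(S)}}.$$

(b) *If every closed geodesic of $N$ has length at least $\epsilon$, then $d_Y(\nu_-,\nu_+)\le K(S,\epsilon)$ for every proper essential subsurface $Y$.*

Only finitely many geodesics are externally short. Hence $N$ has bounded geometry if and only if $\sup_Y d_Y(\nu_-,\nu_+)<\infty$, and Theorem 1 contains the Bounded Geometry Theorem of [Mi01] with its uniform constants. The hypothesis of (b) concerns all closed geodesics, as in the outline in [Mi01, §1]. This is necessary: a large $d_Y$ forces only $\partial Y$ to be short, and $\partial Y$ may be externally short.

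**Previous work.** Minsky's proof of the lower bound [Mi01] uses hyperbolicity of the curve complex, Masur–Minsky hierarchies, Klarreich's boundary theorem, and Thurston's theorems on uniform injectivity and efficiency of pleated surfaces. Sharper, curve-by-curve bounds come from the model manifold [Mi10, BCM]. Bowditch [Bow] bypassed much of the hierarchy machinery, and Rees [R] worked with Teichmüller geodesics. All proofs known to me first establish *a priori bounds*: the curves along a suitable path from $\nu_-$ to $\nu_+$ have bounded length in $N$.

Part (b) is due to Minsky [Mi00] and is quoted without proof in [Mi01]. Viaggi [V] made it effective for non-annular subsurfaces of closed surfaces.

**What is new.** The contribution is the proof. It needs no a priori bounds, none of the tools just listed, and no limits of Kleinian groups. The facts we quote about $N$ are classical and are also quoted as background in [Mi01].

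The idea is to look out from a lift of a short geodesic $\gamma$ with tube radius $R$. A convex set outside the tube subtends an angle $O(e^{-R})$. Take curves $\alpha$ below $\gamma$ and $\beta$ above it, both crossing $\gamma$ on $S$. A maximum principle finds a crossing of $\alpha$ at which the arcs leaving $\gamma$ to the left and to the right are seen in nearly the same direction, and likewise for $\beta$. A step in the arc graph on either side changes the direction by $O(e^{-R})$. Going from $\alpha$ to $\beta$ on the left and returning on the right makes a full turn. So the number of steps and twists is at least a constant times $e^R$.

Lemma 6 is an analogue for tubes of a cusp estimate of Futer and Schleimer [FS]. Lemma 8 is a weak form of a distance formula of Masur and Schleimer [MS], proved here directly. The plan of §5 follows [Mi00], with a volume count in place of uniform injectivity and efficiency.

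## 2. Background

A *curve* is an essential, non-peripheral simple closed curve on $S$. For a curve $\alpha$, or a lift $u$ of one to $\tilde S=\mathbb H^2$, we write $\alpha^*\subset N$ and $u^*\subset\mathbb H^3$ for the corresponding geodesics.

**Projections.** As in [Mi01], $d_Y$ is the distance between projections to the arc-and-curve complex of $Y$. For the annulus with core $\gamma$ we write $d_\gamma$. A hyperbolic structure is projected using a pants decomposition of length at most $L_1(S)$. The constant $L_1$ is chosen so that every geodesic of length at least $\epsilon_0$ is crossed by such a decomposition. Since $d_Y$ is bounded in terms of intersection number, choices matter only up to an additive constant.

Fix any hyperbolic metric on $S$ and a lift $\gamma_0$ of an oriented curve $\gamma$, with stabilizer $\langle g\rangle$ and endpoints $\gamma_0^\pm$. Let $y$ be orthogonal projection to $\gamma_0\cong\mathbb R$, scaled so that $y\circ g=y+1$. If a lift of $\alpha$ crosses $\gamma_0$, with left endpoint $\alpha_l$ and right endpoint $\alpha_r$, put $\operatorname{tw}\alpha=y(\alpha_r)-y(\alpha_l)$. Counting intersections in the annular cover gives
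$$d_\gamma(\alpha,\beta)=|\operatorname{tw}\alpha-\operatorname{tw}\beta|+O(1).\tag{1}$$
Any other lift $u$ of $\gamma$ is disjoint from $gu$, so
$$y\text{ varies by at most }1\text{ on the closed half-plane beyond }u.\tag{2}$$

**Ends** ([T, Bon]; see [Mi10, §2]). There is a homeomorphism $N\cong S\times\mathbb R$, compatible with $\rho$, under which cusp neighbourhoods of $N$ are products of cusp neighbourhoods of $S$ with $\mathbb R$. Each of the two ends, with invariant $\nu$, is of one of two types.

- *Degenerate.* Here $\nu$ is a minimal filling lamination. There are curves $\alpha_n$ with $\ell_N(\alpha_n)\le L_0(S)$ whose geodesics exit the end, and whose Hausdorff limit on $S$ contains $\nu$.
- *Geometrically finite.* The end has a neighbourhood in a component $E$ of the complement of the convex core, and $E\to N$ is a homotopy equivalence. By Sullivan's theorem [EM], each curve $\alpha$ has a representative on $\partial E$ of length at most $K_0\ell_\nu(\alpha)$, with $K_0$ universal.

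**Tubes.** Fix a small Margulis constant $\mu<1$. The radius $R_0$ of the $\mu$-Margulis tube about a short geodesic $\gamma^*$ satisfies $\ell_N(\gamma)\ge ce^{-2R_0}$ [Me]. A geodesic shorter than a constant depending only on $S$ is homotopic to a simple curve (Thurston; see [O]).

**Pleated surfaces** [T, CEG]. Let $\Delta$ be an oriented multicurve and $\tau$ an ideal triangulation of $S\setminus\Delta$. Spinning $\tau$ along $\Delta$ gives a lamination $\lambda_\tau\supset\Delta$. In its lift $\tilde\lambda_\tau$, an edge that ended on a lift $u$ of a component of $\Delta$ becomes a leaf ending at the forward endpoint $u^+$.

There are a finite-area hyperbolic structure $X=X_\tau$ on $S$ and a $\rho$-equivariant $1$-Lipschitz map $f=f_\tau:\tilde X\to\mathbb H^3$ that embeds each leaf and each ideal triangle isometrically. We use the following observation of Thurston.

**Lemma 2.** *There is $D_0=D_0(S,\mu)$ such that, if $f(x)$ lies at depth greater than $D_0$ in a component of the lifted $\mu$-thin part with stabilizer $\langle g\rangle$, then $d(x,gx)<\mu$.*

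*Proof.* Every element moving $x$ by at most $D_0$ preserves that component, so lies in $\langle g\rangle$. If $D_0$ is large, the area of $X$ forces every $\mu$-thick point to be moved at most $D_0$ by two non-commuting elements. So some nontrivial element moves $x$ less than $\mu$. It is a power of $g$, and in $\mathbb H^2$ the element $g$ moves $x$ no farther than its nontrivial powers do. ∎

## 3. The tube inequality

Cut $S$ along an oriented curve $\gamma$, producing a left and a right copy of $\gamma$. Let $\mathcal A_l$ be the graph of isotopy classes of essential simple arcs in the cut surface with one end on the left copy and the other on either copy. Endpoints may slide, and disjoint arcs are adjacent.

A curve crossing $\gamma$ is cut into disjoint arcs, so it determines a nonempty subset of $\mathcal A_l$ of diameter at most one. Write $d_l$ for distance in $\mathcal A_l$. Define $\mathcal A_r$ and $d_r$ symmetrically.

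We say that $\alpha^*$ lies *below* $\gamma^*$ if, for every $D$, it can be homotoped in $N\setminus\gamma^*$ into $S\times(-\infty,-D]$. *Above* is defined similarly.

**Proposition 3.** *Let $\gamma$ be a curve whose Margulis tube has radius $R_0$. Let $\alpha,\beta$ be curves crossing $\gamma$, of length at most $L$ in $N$, with $\alpha^*$ below and $\beta^*$ above $\gamma^*$. Then, with $C=C(S,L)$,*
$$e^{R_0}\le C\bigl(1+d_\gamma(\alpha,\beta)+d_l(\alpha,\beta)+d_r(\alpha,\beta)\bigr).$$

Put $R=R_0-D_0-L$ and $\eta=2\pi e^{-R}$. We may assume $\eta<1$. A loop of length at most $L$ that comes within $R$ of $\gamma^*$ lies in the tube. Hence $\alpha^*$ and $\beta^*$ stay at distance at least $R$ from $\gamma^*$.

Fix a reference metric on $S$, and $\gamma_0,g,y$ as in §2. In the upper half-space $\mathbb C\times\mathbb R_+$, take $\gamma_0^*$ to be the vertical axis. Let
$$\theta:\mathbb H^3\setminus\gamma_0^*\to\mathbb R/2\pi\mathbb Z$$
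be the argument of the first coordinate. It extends continuously to $\mathbb C\setminus\{0\}$.

**Lemma 4.** *On a convex set at distance at least $R$ from $\gamma_0^*$, the angle $\theta$ varies by at most $\eta$.*

*Proof.* A segment in the set lies in a half-space at distance at least $R$ from the axis. This is a half-ball over a disc whose radius is at most $1/\cosh R$ times the modulus of its centre. The disc subtends an angle at most $2\arcsin(1/\cosh R)\le\eta$. ∎

### A branch of the angle

Lift the product structure to identify $\mathbb H^3$ topologically with $\mathbb H^2\times\mathbb R$. Let $s$ be the signed distance from $\gamma_0$ in the first factor, and let $h$ be the second coordinate. For large $D$, the $g$-invariant line $\gamma_0^*$ lies in the box $\{|s|<D,\ |h|<D\}$ and runs from one end of it to the other. Its intersection number with a square cross-section is $\pm1$, so $\theta$ has degree $\pm1$ around the box.

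The region
$$V=\{|s|\ge D\}\cup\{h\le-D\}$$
is simply connected. Choose a real-valued lift $\tilde\theta$ of $\theta$ on $V$. Along a path in $\{h\ge D\}$ from $\{s\le-D\}$ to $\{s\ge D\}$, the change in $\theta$ differs by $\pm2\pi$ from the difference of $\tilde\theta$ at the endpoints.

Let $\zeta\in\partial\mathbb H^2\setminus\{\gamma_0^\pm\}$ be the attracting point of a hyperbolic element $k\in\Gamma$. For any compact connected $Q\subset\mathbb H^3$, the sets $k^nQ$ eventually lie in $V$. They converge to the attracting point of $\rho(k)$, which is neither $0$ nor $\infty$ by discreteness. Therefore
$$\Theta(\zeta)=\lim_{n\to\infty}\tilde\theta(k^nq)$$
exists and is independent of $q\in\mathbb H^3$.

**Lemma 5.** *For any lifts $\tilde\alpha,\tilde\beta$ crossing $\gamma_0$,*
$$|\Theta(\alpha_r)-\Theta(\alpha_l)|\le\eta,\qquad|\Theta(\beta_r)-\Theta(\beta_l)|\ge2\pi-\eta.$$

*Proof.* Lift the homotopy that pushes $\alpha^*$ into $\{h\le-D\}$. This gives a periodic strip that misses $\gamma_0^*$ and whose ends shrink to the endpoints of $\tilde\alpha^*$. So $\theta$ changes by the same amount along its two edges. Along $\tilde\alpha^*$ the change has size at most $\eta$, by Lemma 4. Along the other edge it is $\Theta(\alpha_r)-\Theta(\alpha_l)$. For $\beta$ the other edge lies in $\{h\ge D\}$, and the change along it is $\Theta(\beta_r)-\Theta(\beta_l)\pm2\pi$. ∎

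### The angle on a pleated surface

Let $\tau$ be any ideal triangulation of $S\setminus\gamma$, and put
$$H=\{x\in\tilde X_\tau:d(x,gx)\ge\mu\}.$$
This set has two simply connected components, one on each side of $\gamma_0$. By Lemma 2, $f(H)$ is at distance at least $R$ from $\gamma_0^*$.

Points sufficiently far from $\gamma_0$ are mapped into $\{|s|\ge D\}$. Indeed, points deep in a cusp go deep into a cusp of $N$. The rest of $\tilde X$ is cocompact, so there the $\mathbb H^2$-coordinate of $f$ is at bounded distance from the marking.

Hence $\theta\circ f$ has a lift $F:H\to\mathbb R$ that equals $\tilde\theta\circ f$ far from $\gamma_0$. Because $f$ is Lipschitz and equivariant, $F$ tends to $\Theta(\zeta)$ along every geodesic ray to a hyperbolic fixed point $\zeta\ne\gamma_0^\pm$. In particular, this limit does not depend on $\tau$.

A leaf of $\tilde\lambda_\tau$ not ending at $\gamma_0^\pm$ does not cross its $g$-translate. So it avoids the standard collar of $\gamma_0$ and lies in $H$. By Lemma 4, $F$ varies by at most $\eta$ along it. Asymptotic leaves give the same limit of $F$, again because $f$ is Lipschitz. We conclude:

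$(*)$ *If two hyperbolic fixed points are joined by a chain of $n$ leaves of $\tilde\lambda_\tau$, none ending at $\gamma_0^\pm$, then their $\Theta$-values differ by at most $n\eta$.*

A lift $u$ of $\gamma$ on the left of $\gamma_0$ *represents* $a\in\mathcal A_l$ if some lift of $a$ joins $\gamma_0$ to $u$.

**Lemma 6.** *If $u,v$ represent $a,b\in\mathcal A_l$, then*
$$|\Theta(u^+)-\Theta(v^+)|\le C\eta\,\bigl(1+d_l(a,b)+|y(u^+)-y(v^+)|\bigr).$$
*The same holds on the right.*

*Proof.* Suppose first that $a,b$ are equal or disjoint, and extend them to a triangulation $\tau$. The triangles of $\tilde\lambda_\tau$ on the left of $\gamma_0$ with a vertex at $\gamma_0^+$ form a fan. The element $g$ shifts this fan by $m\le6|\chi(S)|$ places. The sides opposite $\gamma_0^+$ form a chain of leaves in which $u^+$ and $v^+$ are vertices, at most $m(1+|y(u^+)-y(v^+)|)$ places apart. Apply $(*)$.

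In general, join $a$ to $b$ by a shortest path in $\mathcal A_l$. Using powers of $g$, represent its interior vertices by lifts $w$ with $|y(w^+)-y(u^+)|\le1$. Now add the estimates for consecutive vertices. ∎

### The maximum principle

A lift $\tilde\alpha$ crosses a bi-infinite sequence of lifts $u_j$ of $\gamma$. The distances $d(\tilde\alpha^*,u_j^*)$ are periodic in $j$, so they attain a maximum. Call $\tilde\alpha$ *extremal* if it crosses $\gamma_0$ and the maximum is attained there. Extremal lifts exist, and their $g$-translates are extremal. For such a lift, number the sequence so that $u_0=\gamma_0$ and $u_1$ is on the right.

**Lemma 7.** *If $\tilde\alpha$ is extremal, then*
$$|\Theta(u_{-1}^+)-\Theta(\alpha_l)|\le3\eta,\qquad|\Theta(u_1^+)-\Theta(\alpha_r)|\le3\eta.$$
*The same holds for $\beta$.*

*Proof.* Let $d\ge R$ be the maximum, and let $Q$ be the closed $(d-R)$-neighbourhood of $\tilde\alpha^*$. This set is convex and is at distance $R$ from $\gamma_0^*$. By maximality it meets the closed $R$-neighbourhood of *every* $u_j^*$.

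For $j\neq0$ these neighbourhoods are convex too, and are at distance at least $R$ from $\gamma_0^*$, because lifts of the tube are disjoint. By Lemma 4, all the sets $\theta(u_j^*)$ with $j\ne0$ lie in one closed arc $J$ of length $3\eta$.

Choose $\tau$ to contain the arcs of $\alpha$, so that $u_j^+$ and $u_{j+1}^+$ are joined by a leaf. For $j\ge1$, the connected set $F(u_j)$ and its limit point $\Theta(u_j^+)$ lie in one lift $J_j\subset\mathbb R$ of $J$. By $(*)$,
$$|\Theta(u_j^+)-\Theta(u_{j+1}^+)|\le\eta<2\pi-3\eta,$$
so every $J_j$ equals $J_1$. Hence $\Theta(\alpha_r)=\lim_j F(\tilde\alpha\cap u_j)$ lies in $J_1$. The left side is identical. ∎

*Proof of Proposition 3.* Take extremal lifts $\tilde\alpha,\tilde\beta$, crossing lifts $u_j$ and $v_j$ respectively. Translate $\tilde\beta$ by a power of $g$ so that $|y(\alpha_l)-y(\beta_l)|\le1$. By (1) and (2),
$$|y(u_{-1}^+)-y(v_{-1}^+)|\le3,\qquad|y(u_1^+)-y(v_1^+)|\le d_\gamma(\alpha,\beta)+O(1).$$
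The lifts $u_{\pm1}$ represent arcs of $\alpha$, and the lifts $v_{\pm1}$ represent arcs of $\beta$. Lemmas 5, 7 and 6, in that order, give
$$\begin{aligned}2\pi-2\eta&\le|\Theta(\alpha_l)-\Theta(\beta_l)|+|\Theta(\alpha_r)-\Theta(\beta_r)|\\&\le12\eta+|\Theta(u_{-1}^+)-\Theta(v_{-1}^+)|+|\Theta(u_1^+)-\Theta(v_1^+)|\\&\le C\eta\,\bigl(1+d_\gamma(\alpha,\beta)+d_l(\alpha,\beta)+d_r(\alpha,\beta)\bigr).\end{aligned}$$
Divide by $\eta$. ∎

## 4. Proof of Theorem 1(a)

Let $Z$ be the component of the cut surface containing the left copy of $\gamma$. A *witness* is obtained by cutting $Z$ along a possibly empty multicurve and keeping the component containing that copy. Every arc of $\mathcal A_l$ meets every witness essentially.

**Lemma 8.** *Let $a,b\in\mathcal A_l$ and $K\ge1$. If $d_W(a,b)\le K$ for all witnesses $W$ with $\xi(W)\ge1$, then $d_l(a,b)\le C(S)K^{2^{\xi(Z)}}$.*

*Proof.* Call an arc a *loop* if both its ends lie on the left copy of $\gamma$. Every arc of $\mathcal A_l$ is disjoint from a loop, so after increasing $K$ by a constant we may assume that $a,b$ are loops.

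Let $G_k$ be the graph of loops, two being adjacent if they are disjoint or lie in a common witness $W$ with $\xi(W)\le k$. Let $n_k$ be the distance from $a$ to $b$ in $G_k$. Then $n_{\xi(Z)}\le1$. A witness that is a pair of pants contains only one loop, so $d_l(a,b)\le n_0$. It therefore suffices to prove
$$n_{k-1}\le Cn_k(K+n_k)\qquad(k\ge1).$$

Take a geodesic $a_0,\dots,a_{n_k}$ from $a$ to $b$ in $G_k$. Suppose the edge $a_ia_{i+1}$ is not in $G_{k-1}$. Its ends then lie in a witness $W$ with $\xi(W)=k$. No other edge has both ends in $W$, since the path is geodesic.

We claim that $d_W(a_j,a_{j+1})=O(1)$ for $j\ne i$. This is clear if the two loops are disjoint. Otherwise they lie in a witness $W'\ne W$ with $\xi(W')\le k$, so $W\not\subset W'$. Realize both witnesses with geodesic boundary. They share a collar of the left copy of $\gamma$, so $\partial W'$ meets $W$ in an essential arc or curve. This is disjoint from both loops, which proves the claim.

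By the triangle inequality, $d_W(a_i,a_{i+1})\le C(K+n_k)$. The usual surgery from arcs to curves [MM, Lemma 2.2] now gives a path $v_0,\dots,v_m$ in the curve graph of $W$, with $m\le C(K+n_k)$, where $v_0$ misses $a_i$ and $v_m$ misses $a_{i+1}$. Consecutive curves are disjoint if $k\ge2$ and are Farey neighbours if $k=1$.

If $k\ge2$, some loop in $W$ misses both $v_j$ and $v_{j+1}$. If $k=1$, each of the two curves misses exactly one loop in $W$, and these two loops are disjoint. In either case, two loops in $W$ missing the same $v_j$ lie in a smaller witness, so they are equal or adjacent in $G_{k-1}$. Thus $a_i$ and $a_{i+1}$ are at distance at most $2m+1$ in $G_{k-1}$. Summing over $i$ proves the inequality. ∎

*Proof of Theorem 1(a).* Put $L=\max(L_0,K_0L_1)$. We may assume that $\gamma$ is so short that it is simple and $R_0>L$. We choose a curve $\alpha$ crossing $\gamma$, with $\ell_N(\alpha)\le L$ and $\alpha^*$ below $\gamma^*$.

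If the lower end is degenerate, take $\alpha=\alpha_n$ with $n$ large. By Hausdorff convergence, $\alpha$ shares a vertex of $\mathcal A_l$ and a vertex of $\mathcal A_r$ with $\nu_-$, and $d_\gamma(\alpha,\nu_-)=O(1)$.

If the lower end is geometrically finite, take a curve $\alpha$ crossing $\gamma$ in a pants decomposition of $\nu_-$-length at most $L_1$. This is possible because $\gamma$ is not externally short. Represent $\alpha$ on $\partial E$ with length at most $L$. The geodesic homotopy from $\alpha^*$ to this representative passes through loops of length at most $L$, so it misses $\gamma^*$. The homotopy can be continued out the end inside $E$, so $\alpha^*$ lies below $\gamma^*$.

Choose $\beta$ from the upper end in the same way. Then $d_\gamma(\alpha,\beta)\le K+C$, and $d_W(\alpha,\beta)\le K+C$ for every witness $W$ with $\xi(W)\ge1$ on either side of $\gamma$. Since $\xi(Z)\le\xi(S)-1$, Lemma 8 and Proposition 3 give
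$$e^{R_0}\le CK^{2^{\xi(S)-1}}.$$
Finally, $\ell_N(\gamma)\ge ce^{-2R_0}$. ∎

## 5. Proof of Theorem 1(b)

Assume that all closed geodesics of $N$ have length at least $\epsilon$. From now on, "bounded" means bounded in terms of $S$, $\epsilon$ and any stated parameters. We use the Morse lemma and the local-to-global principle for quasigeodesics [CDP, Ch. 3].

Take $\mu<\epsilon$. Every $X_\tau$ has systole at least $\epsilon$, so its thick part has bounded diameter and its thin part lifts to disjoint open horoballs. A lift of a complete simple geodesic that enters one of these horoballs ends at its centre.

**Lemma 9.** *For each $r$ there is a bounded $M$ such that the following hold for every $f=f_\tau$.*

1. *If $x$ is thick, at most $M$ elements of $\Gamma$ move $f(x)$ by at most $r$, and $f^{-1}(B(f(x),r))$ is covered by $M$ balls of radius $M$.*
2. *Consider the pairs $x,x'$, not in a common horoball, with $d(f(x),f(x'))\le r$. Their distances $d(x,x')$ all lie in a union of $M$ intervals of length $M$.*

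*Proof.* (1) By Lemma 2, the injectivity radius at $f(x)$ is bounded below, so a volume count gives the first claim. The injectivity radius is also bounded below on $B(f(x),r)$, hence on its preimage. So each point of the preimage is within bounded distance of some $kx$. Such a $k$ moves $f(x)$ a bounded distance, so there are boundedly many of them.

(2) If $f(x)$ had depth greater than $D_0+r$, Lemma 2 would put $x$ and $x'$ in one horoball. So $f(x)$, and hence $x$, has bounded depth. Translate the pair so that $x$ is within bounded distance of a fixed thick point, and apply (1) there. ∎

**Lemma 10.** *Let $\sigma$ be a geodesic in $\tilde X_\tau$ with $\sigma(0)$ thick. If $f\sigma$ is a $\kappa$-quasigeodesic on each side of $0$, then it is a quasigeodesic with bounded constants.*

*Proof.* It suffices to bound the Gromov product $G$ of $f\sigma(-s)$ and $f\sigma(t)$ at $f\sigma(0)$, for $s,t\ge0$. By the Morse lemma, for each $n\in[0,G]$ there are $s_n,t_n\ge0$ such that $f\sigma(-s_n)$ and $f\sigma(t_n)$ both lie within $r(\kappa)$ of one point at distance $n$ from $f\sigma(0)$.

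By convexity, $\sigma(-s_n)$ and $\sigma(t_n)$ are not in a common horoball. Their distance $s_n+t_n$ lies between $2n-C$ and $Cn+C$. Letting $n$ run through a geometric progression of large ratio contradicts Lemma 9(2), unless $G$ is bounded. ∎

Fix $Y$. Let $\Delta$ be its non-peripheral boundary, or its core if $Y$ is an annulus. Fix a lift $\gamma_0$ of a component $\gamma$ of $\Delta$ and a point $q\in\gamma_0^*$.

For each ideal triangulation $\tau$ of $S\setminus\Delta$, let $x_\tau\in\gamma_0\subset\tilde X_\tau$ be the point mapped to $q$. It is thick. Since its systole is bounded below, $X_\tau$ has a curve $\delta_\tau$ of bounded length crossing $\gamma$. Represent it by an element $k_\tau$ that moves $x_\tau$ a bounded distance.

**Lemma 11.** *The distances $d_Y(\delta_\tau,\delta_{\tau'})$ are bounded, over all $\tau,\tau'$.*

*Proof.* Each $k_\tau$ moves $q$ a bounded distance, so by Lemma 9(1) the curve $\delta_\tau$ takes boundedly many values. Any two ideal triangulations are connected by flips [H]. It therefore suffices to treat a single flip. Write $f=f_\tau$ and $f'=f_{\tau'}$.

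Draw a leaf $l$ of $\tilde\lambda_{\tau'}$ as a geodesic in $\tilde X_\tau$. Either it is a leaf of $\tilde\lambda_\tau$, or it crosses exactly one such leaf. In the second case the crossing point is thick, and $f$ maps the two halves of $l$ to geodesic rays. By Lemma 10 and the Morse lemma, $f(l)$ always lies in a bounded neighbourhood of the geodesic $f'(l)$.

Let $I=[x_\tau,k_\tau x_\tau]$. There is thus a closed ball $B\supset f(I)$ about $q$, of bounded radius, that meets $f'(l)$ whenever $l$ meets $I$. Let $P=f'^{-1}(B)$, and let $U$ be its open $1$-neighbourhood in $\tilde X_{\tau'}$. By Lemma 9(1), $P$ is compact and the components of $U$ have bounded diameter.

The set $P$ meets each leaf and each closed triangle of $\tilde\lambda_{\tau'}$ in a convex set. So each leaf $l$ meeting $I$ selects a component of $U$, the one containing $l\cap P$. Two sides of a triangle select the same component. So do sufficiently close leaves, because $P$ is compact.

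The selected component is therefore constant along $I$, and it contains both $x_{\tau'}$ and $k_\tau x_{\tau'}$. Hence $\delta_\tau$ has bounded length on $X_{\tau'}$, and so has bounded intersection number with $\delta_{\tau'}$. ∎

**Lemma 12.** *Let $\alpha$ be a curve crossing $\Delta$, with $\ell_N(\alpha)\le L$. If $\tau$ contains the arcs of $\alpha\setminus\Delta$, then $d_Y(\alpha,\delta_\tau)$ is bounded.*

*Proof.* Let $\sigma$ be a geodesic lift of $\alpha$ to $\tilde X_\tau$. All its points are thick. The lifts of $\Delta$ cut it into *pieces*.

A piece from $u$ to $v$ is a side of a quadrilateral whose other sides lie on the leaves $u$, $(u^+,v^+)$ and $v$. Quadrilaterals are thin, so the piece is a union of at most three segments, each uniformly close to one leaf. By repeated use of Lemma 10, $f$ maps any three consecutive pieces to a quasigeodesic with bounded constants.

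Let $\Lambda$ be the least length of a piece lying over $Y$, or of any piece if $Y$ is an annulus. Of any two consecutive pieces, at least one has length at least $\Lambda$. So every segment of $\sigma$ shorter than $\Lambda$ lies in three consecutive pieces.

If $\Lambda$ exceeds a bounded threshold, the local-to-global principle makes $f\sigma$ a $\kappa$-quasigeodesic with $\kappa$ bounded. In that case
$$\Lambda\le\ell_{X_\tau}(\alpha)\le\kappa\,\ell_N(\alpha)\le\kappa L.$$
Thus $\Lambda$ is bounded.

If $Y$ is not an annulus, we have found an arc of $\alpha\cap Y$ of bounded length. By the collar lemma it crosses $\delta_\tau$ boundedly often, and we are done.

If $Y$ is an annulus, compute $y$ in $X_\tau$. Arrange that a shortest piece starts on $\gamma_0$, at $y=0$. The endpoints of $\sigma$ then have opposite $y$-values, and (2) gives $|\operatorname{tw}\alpha|\le2(1+\Lambda/\epsilon)$. The same argument bounds $|\operatorname{tw}\delta_\tau|$. Apply (1). ∎

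*Proof of Theorem 1(b).* For each end there is a curve $\alpha_\pm$ crossing $\Delta$ for which $\ell_N(\alpha_\pm)$ and $d_Y(\alpha_\pm,\nu_\pm)$ are bounded. For a degenerate end, take $\alpha_n$ with $n$ large. For a geometrically finite end, $\nu_\pm$ has systole at least $\epsilon/K_0$, so it has a curve of bounded length crossing $\Delta$; take that curve.

Lemma 12 puts each $\alpha_\pm$ within bounded $d_Y$-distance of some $\delta_\tau$. Lemma 11 then bounds $d_Y(\alpha_-,\alpha_+)$, and hence $d_Y(\nu_-,\nu_+)$. ∎
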